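# A short counting proof of purity for symmetric separated set-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilov, Karzanov and Koshevoy proved that all maximal symmetric strongly, weakly or chord separated collections of subsets of $[n]$ have the same size. Their proof uses planar and three-dimensional tilings. We give a short proof without tilings, which covers all three separation relations and both parities of $n$. Its only outside input is the size of ordinary, non-symmetric maximal collections.

## 1. Introduction

Let $X,Y\subseteq[n]$. Say that $X$ *straddles* $Y$ if there are $a<b<c$ with $a,c\in X\setminus Y$ and $b\in Y\setminus X$. The two sets are

- *strongly separated* if neither straddles the other;
- *chord separated* if no $a<b<c<d$ lie alternately in $X\setminus Y$ and $Y\setminus X$, in either order;
- *weakly separated* if they are chord separated and, when their sizes differ, the larger does not straddle the smaller.

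A collection is separated if its members are pairwise separated. "Maximal" always means maximal by inclusion. Put
$$s_n=\binom n0+\binom n1+\binom n2,\qquad c_n=s_n+\binom n3 .$$

**Theorem A** (classical purity). *Every maximal strongly separated collection in $2^{[n]}$ has $s_n$ members* [LZ]. *So does every maximal weakly separated collection* [DKK1, OPS]. *Every maximal chord separated collection has $c_n$ members* [G].

The *mirror* of $X$ is $X^*=\{i\in[n]: n+1-i\notin X\}$. A collection is *symmetric* if it is closed under $X\mapsto X^*$. For even $n$, Karpman [K] used plabic tilings to prove purity for symmetric weakly separated collections of $n/2$-element sets. Danilov, Karzanov and Koshevoy then proved the following.

**Theorem 1** ([DKK4], Theorems 1.2 and 1.3 and statement (1.5)). *Fix one of the three separation relations, and let $\mathcal C$ be maximal among symmetric separated collections in $2^{[n]}$.*

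1. *In the chord case, $|\mathcal C|=c_n$.*
2. *In the strong and weak cases, $|\mathcal C|=s_n$ for even $n$, and $|\mathcal C|=s_n-(n-1)/2$ for odd $n$.*

To my knowledge, the only previous proof is the one in [DKK4]. Besides Theorem A, it uses the representation of maximal collections by rhombus tilings, combined tilings [DKK2] and three-dimensional zonotopal tilings [G]. It also uses the theory of membranes and pies from [DKK3], and it needs a different geometric construction in each of four cases.

**What is new.** The new contribution is the proof. It uses Theorem A, as the original does, and none of the geometric theory.

The main step, Lemma 2, finds for each pair of opposite points a mirror-invariant square of four sets compatible with a given symmetric collection. The square is the middle member of a chain that is obtained by counting. Lemma 3 transfers this to all the other cases. These squares then exclude every set that is not separated from its own mirror, apart from $n-1$ explicit sets in the odd strong and weak cases. The exceptions explain the term $(n-1)/2$.

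**Borrowed ideas.** Full and empty pairs, and criterion (S) below for sets of size $n/2$, are from [K]. Observation (M) and the doubling of the middle point are used in [DKK4]. The tags in Lemma 3 are a shortened form of the padding in [OPS]. The count in Lemma 2 is the usual deletion–contraction step for the Sauer–Shelah lemma; see for example [FW]. Everything except Theorem A is proved below.

## 2. Notation and two observations

Let $m=\lfloor n/2\rfloor$. Relabel the ground set as $I=\{\pm1,\dots,\pm m\}$, together with $0$ if $n$ is odd. Then $X^*=I\setminus(-X)$. We write $X+p$ for $X\cup\{p\}$.

Place $I$ on a circle in increasing order, with an extra point $\infty=-\infty$ between $m$ and $-m$. Two subsets $X,Y$ of the circle *cross* if some four points, in cyclic order, lie alternately in $X\setminus Y$ and $Y\setminus X$. The definitions now say that $X,Y\subseteq I$ are

- chord separated if they do not cross;
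- weakly separated if they do not cross after $\infty$ is added to the smaller one (to neither if $|X|=|Y|$);
- strongly separated if they do not cross, whichever one $\infty$ is added to.

Since $X^*\setminus Y^*=-(Y\setminus X)$ and $|X^*|=n-|X|$, taking mirrors preserves each relation. This gives the first observation.

> **(M)** Let $\mathcal C$ be a maximal symmetric separated collection, and let $X$ be separated from all its members. Then so is $X^*$. If $X$ is also separated from $X^*$, then $X,X^*\in\mathcal C$.

Call a nonnegative index $i\in I$ *full* for $X$ if $i,-i\in X$, and *empty* if $i,-i\notin X$. Then $X\setminus X^*$ consists of the points $\pm i$ with $i$ full, and $X^*\setminus X$ of the points $\pm i$ with $i$ empty.

Both differences are invariant under $p\mapsto-p$, even after $\infty$ is added to one of them. So they alternate at four points of the circle exactly when they alternate at three points $0\le i<j<k\le\infty$. Passing to $X^*$ exchanges full and empty indices, so we obtain the second observation.

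> **(S)** A set $X$ is not separated from $X^*$ if and only if, after possibly replacing $X$ by $X^*$, there are an empty index $i$ and a full index $j>i$ such that at least one of the following holds:
>
> (a) some index $k>j$ is empty;
>
> (b) the relation is weak separation and $|X|>n/2$;
>
> (c) the relation is strong separation.

Given $j\in\{1,\dots,m\}$, call a point $p$ *inner* if $|p|<j$ and *outer* if $|p|>j$. The point $\infty$ is outer. A *$j$-transversal* is a set $R\subseteq I\setminus\{-j,0,j\}$ containing exactly one of $i,-i$ for every positive $i\ne j$ in $I$. It has $m-1$ elements.

## 3. A mirror-invariant square

**Lemma 2.** *Let $n$ be even, let $\mathcal C$ be a symmetric chord separated collection, and let $1\le j\le m$. There is a $j$-transversal $R$ such that the four sets $R\cup T$, $T\subseteq\{\pm j\}$, are chord separated from all members of $\mathcal C$.*

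*Proof.* Enlarging $\mathcal C$, we may assume it is maximal among symmetric chord separated collections. Extend it to a maximal chord separated collection $\mathcal W$, not assumed symmetric. Put $I'=I\setminus\{\pm j\}$ and
$$\mathcal L=\{Z\subseteq I' : Z\cup T\in\mathcal W\text{ for all }T\subseteq\{\pm j\}\}.$$

*Step 1: $|\mathcal L|\ge n-1$.* For a collection $\mathcal F$ and a point $p$, let
$$\mathcal F-p=\{X\setminus\{p\}:X\in\mathcal F\},\qquad \mathcal F/p=\{Z\in\mathcal F: p\notin Z,\ Z+p\in\mathcal F\}.$$
Then $|\mathcal F|=|\mathcal F-p|+|\mathcal F/p|$. Passing from $\mathcal F$ to $\mathcal F-p$ preserves both strong and chord separation.

The collection $\mathcal W/j$ is strongly separated in the linear order obtained by cutting the circle at $j$. Indeed, if $Z$ straddled $Z'$ in that order, then $Z$ would cross $Z'+j$. Since $\mathcal L=(\mathcal W/j)/(-j)$, Theorem A gives
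$$|\mathcal L|\ \ge\ c_n-c_{n-1}-s_{n-2}\ =\ s_{n-1}-s_{n-2}\ =\ n-1 .$$

*Step 2: a chain.* Let $O$ be the set of outer points of $I$, and let $\mathcal S=\{Z\mathbin\triangle O: Z\in\mathcal L\}$. We claim that $\mathcal S$ is a chain under inclusion.

Otherwise there are $Z,Z'\in\mathcal L$, a point $p$ in $Z\mathbin\triangle O$ but not in $Z'\mathbin\triangle O$, and a point $q$ in $Z'\mathbin\triangle O$ but not in $Z\mathbin\triangle O$. Consider the cyclic order on $\{p,q,j,-j\}$.

- If $p,q$ are both inner or both outer, they are neighbours in this order. One lies in $Z\setminus Z'$ and the other in $Z'\setminus Z$.
- If one is inner and the other outer, they are opposite in this order. Both lie in $Z\setminus Z'$ or both in $Z'\setminus Z$.

In either case we can add each of $j,-j$ to one of $Z,Z'$ so that the four points alternate. This gives two crossing members of $\mathcal W$, a contradiction.

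As $|I'|=n-2$, Step 1 shows that the chain $\mathcal S$ runs from $\emptyset$ to $I'$, gaining one point at a time.

*Step 3: the middle of the chain.* Let $S$ be the largest member of $\mathcal S$ containing no pair $\{p,-p\}$, and put $R=S\mathbin\triangle O\in\mathcal L$.

Each of the four sets $R\cup T\in\mathcal W$ has no full index below $j$ and no empty index above $j$. So its empty indices all precede its full ones, and by (S) it is chord separated from its mirror. By (M), the four mirrors lie in $\mathcal C\subseteq\mathcal W$. This says that $I'\setminus(-R)\in\mathcal L$. Since $O=-O$, it follows that
$$S':=I'\setminus(-S)\in\mathcal S .$$

By the choice of $S$ we have $S\subseteq S'$. If $S\neq S'$, the next member $S+p$ of the chain has $p\in S'$, that is, $-p\notin S$. As $p\ne0$, the set $S+p$ contains no opposite pair either, contrary to the choice of $S$.

Hence $S=S'$. So $S$ is a $j$-transversal, and therefore so is $R$. The four sets $R\cup T$ lie in $\mathcal W\supseteq\mathcal C$, which proves the lemma. ∎

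**Lemma 3.** *Let $n$ be arbitrary, let $\mathcal C$ be a symmetric separated collection of any of the three kinds, and let $1\le j\le m$. There is a $j$-transversal $R$ such that every set $Y=R\cup T$ with $T\subseteq I\cap\{-j,0,j\}$ is separated from all members of $\mathcal C$, provided in the weak case that $|Y|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.*

*Proof.* Split $\infty$ into two adjacent points $\pm\omega$, where $\omega=m+1$. If $n$ is odd, also split $0$ into two adjacent points $\pm\frac12$. This gives a ground set $\hat I$ of even size.

A *lift* of $X\in\mathcal C$ is obtained by replacing $0$, if $0\in X$, by both points $\pm\frac12$, and adding a *tag*:

- in the chord case, the tag is $\{\omega\}$;
- in the weak case, it is $\emptyset$, $\{\omega\}$ or $\{\pm\omega\}$ according as $|X|>n/2$, $|X|=n/2$ or $|X|<n/2$;
- in the strong case, $X$ has two lifts, with tags $\emptyset$ and $\{\pm\omega\}$.

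The lifts form a symmetric collection, since taking mirrors fixes the tag $\{\omega\}$ and exchanges the other two.

The lifts are also chord separated. Suppose that lifts of $X$ and $X'$ cross. The tags are nested, so the four alternating points include at most one of the adjacent points $\pm\omega$. Likewise they include at most one of $\pm\frac12$. Merge these pairs back into $\infty$ and $0$. Then $X$ and $X'$ cross, either as they stand or after $\infty$ is added to the one with the strictly larger tag. This contradicts their separation: in the chord case the tags are equal, and in the weak case a larger tag means a smaller set.

Apply Lemma 2 to the lifts to get a $j$-transversal $\hat R\subseteq\hat I$, and put $R=\hat R\cap I$. For $Y=R\cup T$ as in the statement, the set $\hat Y=\hat R\cup(T\setminus\{0\})$ crosses no lift.

Suppose that $Y$ is not separated from some $X\in\mathcal C$, and take four alternating points witnessing this. If $\infty$ is not among them, let $\hat X$ be any lift of $X$. Otherwise choose the lift $\hat X$ with tag $\{\pm\omega\}$ if $\infty$ was added to $X$, and with tag $\emptyset$ if it was added to $Y$. This lift exists in the weak case too, because $|X|<|Y|$ forces $|X|<n/2$, and $|X|>|Y|$ forces $|X|>n/2$.

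Now $\hat Y$ contains exactly one of $\pm\omega$ and, for odd $n$, exactly one of $\pm\frac12$. So among the four points we can replace $\infty$ by one of $\pm\omega$, and $0$ by one of $\pm\frac12$, to make $\hat X$ cross $\hat Y$. This is a contradiction. ∎

## 4. Proof of Theorem 1

We need one fact about weak separation.

**Lemma 4.** *Let $1\le j\le m$ and $B\subseteq I\setminus\{\pm j\}$. Let $X$ contain $j$ and $-j$ and be weakly separated from both $B+j$ and $B+(-j)$. If $B\setminus X$ has an inner point, then it has no outer point, and $|X|\le|B|+1$.*

*Proof.* Add $\infty$ to $X$ if $|X|<|B|+1$, and to $B$ if $|X|>|B|+1$. Call the resulting sets $\tilde X$ and $\tilde B$. By hypothesis, $\tilde X$ crosses neither $\tilde B+j$ nor $\tilde B+(-j)$.

If the conclusion fails, then $\tilde B\setminus\tilde X$ has an inner point $p$ and an outer point $p'$. Also $\tilde X\setminus\tilde B$ has a point $q\ne\pm j$. Indeed, either it contains $\infty$, or $|\tilde X|>|\tilde B|$ and so $|\tilde X\setminus\tilde B|>|\tilde B\setminus\tilde X|\ge2$.

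The chord $pp'$ separates $j$ from $-j$, so it separates $q$ from some $e\in\{\pm j\}$. Then $\tilde X$ crosses $\tilde B+(-e)$, a contradiction. ∎

Now let $\mathcal C$ be a maximal symmetric separated collection. For each $j=1,\dots,m$, fix a $j$-transversal $R_j$ as in Lemma 3. Let $B$ be $R_j$ or, for odd $n$, $R_j+0$. By Lemma 3, (S) and (M), the collection $\mathcal C$ contains

- the sets $B+j$ and $B+(-j)$, which have no full or empty index other than $0$;
- in the chord case, the sets $B$, which have at most two full or empty indices;
- in the strong case, the sets $R_j$, which have no full index.

Suppose that $X\notin\mathcal C$ is separated from all members of $\mathcal C$. By (M), the same is true of $X^*$, and $X$ is not separated from $X^*$. Replacing $X$ by $X^*$ if necessary, take an empty index $i$ and a full index $j>i$ as in (S). Note that for every empty index $k>0$, one of $\pm k$ lies in $R_j\setminus X$.

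**The chord case.** Take $B=R_j$ if $i>0$, and $B=R_j+0$ if $i=0$. Then $B\setminus X$ has an inner point and, by (a), an outer point. Since $\pm j\in X\setminus B$, the set $X$ crosses $B\in\mathcal C$. So no such $X$ exists. Thus $\mathcal C$ is a maximal chord separated collection, and $|\mathcal C|=c_n$ by Theorem A.

**The strong and weak cases.** First, $R_j\setminus X$ has no inner point. In the strong case, such a point would make $X$ cross $R_j+\infty$. In the weak case, Lemma 4 with $B=R_j$ would show that $R_j\setminus X$ has no outer point and that $|X|\le m$, ruling out both (a) and (b).

It follows that $i=0$, so $n$ is odd. For even $n$, therefore, no such $X$ exists, and $|\mathcal C|=s_n$ by Theorem A.

Let $n$ be odd. Strong separation implies weak separation, so in both cases Lemma 4 applies to $B=R_j+0$, with the inner point $0\in B\setminus X$. It shows that $R_j\setminus X$ has no outer point either, and that $|X|\le m+1$. Thus $X$ contains the $(m+1)$-element set
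$$P_j:=R_j\cup\{j,-j\},$$
and so $X=P_j$. We have proved:

> $(\dagger)$ Every set outside $\mathcal C$ that is separated from all members of $\mathcal C$ is one of $P_1,P_1^*,\dots,P_m,P_m^*$.

Each $P_j$ is separated from all members of $\mathcal C$, by Lemma 3. By (S) it is not separated from $P_j^*$, so $P_j\notin\mathcal C$. The sets $P_j$ are distinct, since $j$ is the only full index of $P_j$.

Finally, the sets $P_j$ are pairwise separated. For $j\ne k$, let $e$ be the point of $\{\pm j\}$ outside $R_k$, and let $f$ be the point of $\{\pm k\}$ outside $R_j$. Then
$$P_j\setminus P_k\subseteq(R_j+e)\setminus(R_k+f),\qquad P_k\setminus P_j\subseteq(R_k+f)\setminus(R_j+e).$$
The sets $R_j+e$ and $R_k+f$ lie in $\mathcal C$, so they are separated. As $|P_j|=|P_k|$, the inclusions show that $P_j$ and $P_k$ are separated too.

Hence $\mathcal C\cup\{P_1,\dots,P_m\}$ is a separated collection. It is maximal by $(\dagger)$, because no $P_j^*$ can be added. Theorem A gives $|\mathcal C|+m=s_n$, that is, $|\mathcal C|=s_n-(n-1)/2$. ∎

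## References

[DKK1] V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, *On maximal weakly separated set-systems*, J. Algebraic Combin. 32 (2010), 497–531; arXiv:0909.1423.

[DKK2] V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, *Combined tilings and separated set-systems*, arXiv:1401.6418.

[DKK3] V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, *On interrelations between strongly, weakly and chord separated set-systems (a geometric approach)*, arXiv:1805.09595.

[DKK4] V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, *The purity phenomenon for symmetric separated set-systems*, arXiv:2007.02011.

[FW] S. Floyd, M. Warmuth, *Sample compression, learnability, and the Vapnik–Chervonenkis dimension*, Machine Learning 21 (1995), 269–304.

[G] P. Galashin, *Plabic graphs and zonotopal tilings*, Proc. London Math. Soc. 117 (2018), 661–681; arXiv:1611.00492.

[K] R. Karpman, *The purity conjecture in type C*, arXiv:1907.08275.

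[LZ] B. Leclerc, A. Zelevinsky, *Quasicommuting families of quantum Plücker coordinates*, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 85–108.

[OPS] S. Oh, A. Postnikov, D. E. Speyer, *Weak separation and plabic graphs*, Proc. London Math. Soc. 110 (2015), 721–754; arXiv:1109.4434.
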